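# Collective Dislocation Formation in Two-Phase Alloys

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically when a hard circular domain loses coherency in the two-dimensional lattice model of Minami and Onuki, for small misfit and isotropic linear moduli. The energy is minimized with no assumption on the number or arrangement of defects. For radius $R$ and dilational misfit $\epsilon$, the threshold in lattice units is $4\pi\epsilon R=\ln R+(1+o(1))(\tfrac12\gamma\ln R\,\ln\ln R)^{1/2}$, where $\gamma$ is an explicit function of the moduli. A single slip needs asymptotically at least twice this misfit. Because slip conserves volume, the transition is collective: the number of dislocations jumps from zero to about $(32\ln R/(\gamma\ln\ln R))^{1/2}$. Exactly two of them are expelled far into the matrix. All the others are trapped near the interface, on its soft side.

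## I. Introduction

A small precipitate takes up its lattice misfit elastically, whereas a large one is surrounded by dislocations. Minami and Onuki [1] simulated this loss of coherency with an energy periodic in the shear and tetragonal strains [2]. They saw slips form at the interface, with one end staying there and the other moving into the softer phase. They also pointed out that a theory of the threshold domain size was lacking. Related simulations have since been made in three dimensions [3,4].

The usual threshold estimates compare the coherent state with a prescribed defect, such as one loop or dipole [5–7] or a regular array [8]. They show that a particular defect becomes favorable, but cannot exclude better arrangements. Among rigorous results, dislocations are known to be favored on large interfaces [9], and Corica and Spadaro [10] have bounded the energy of a semicoherent interface by $\epsilon|\ln\epsilon|$ from both sides, up to constants. The energy of order $\ln R$ dislocations is known up to errors $o(\ln^2R)$ [11], even without separation assumptions [12]. As we shall see, the onset is decided by energies of order $\ln R$, which these results do not resolve.

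Here we prove a two-term threshold law, with both constants exact, in the lattice model of Ref. [1]. We also obtain the number and positions of the dislocations just above the threshold. To our knowledge, the second term and the jump in the dislocation number are new.

Several ideas are borrowed. The form of the glide constraint is known [13,14]. Our clusters follow the ball constructions for vortices and dislocations [12,15,16], and we split the interaction into positive contributions from all scales in the manner of Ref. [17]. The balance between confinement and repulsion parallels that of vortices near the lower critical field [18].

Section II sets up the energy, and Section III describes its defects. The results are stated and proved in Section IV. Some constructions are left to the appendix.

## II. Free Energy Functional

At fixed composition $\psi$, with equal tetragonal and shear moduli, the energy of Ref. [1] is

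$$F=\sum_{\rm cells}\Big[\frac K2e_1^2+\alpha\psi e_1+\mu(\psi)\big(W(e_2)+W(e_3)\big)\Big],\qquad W(e)=\frac{1-\cos2\pi e}{4\pi^2}.\tag{2.1}$$

Here $e_1=\nabla_xu_x+\nabla_yu_y$, $e_2=\nabla_xu_x-\nabla_yu_y$, and $e_3=\nabla_yu_x+\nabla_xu_y$. The displacement lives on a square lattice of spacing $a$, and the derivatives are the four-point differences of Ref. [2]. We take an infinite lattice and admit all displacements with square-summable strains, so that no slip runs to infinity.

Let $\psi$ jump by $\Delta\psi$ across the boundary of a disk with indicator function $\chi$. The shear modulus is $\mu_h$ inside and $\mu_s$ outside, with $\mu_h\ge\mu_s>0$. We measure $\boldsymbol u$ from the stress-free matrix and reverse its sign if necessary. Up to a constant, the first two terms of (2.1) become $K(e_1-\epsilon\chi)^2/2$, with $\epsilon=|\alpha\Delta\psi|/K$.

The operators $D_1=\nabla_x+\nabla_y$ and $D_2=\nabla_y-\nabla_x$ are differences along the cell diagonals. With $v_1=(u_x+u_y)/2$ and $v_2=(u_y-u_x)/2$, the triple $s=(e_1,e_3,-e_2)$ is

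$$s=(D_1v_1+D_2v_2,\;D_1v_1-D_2v_2,\;D_1v_2+D_2v_1).\tag{2.2}$$

Color the cells as a checkerboard. Call the centers of one color *sites* and those of the other *plaquettes*, and set

$$E=\sum_{\rm sites}\Big[\frac K2(s_1-\epsilon\chi)^2+\mu W(s_2)\Big]+\sum_{\rm plaquettes}\mu W(s_3).\tag{2.3}$$

This involves $v_i$ only at the midpoints of bonds joining sites in direction $i$. Exchanging the colors gives the rest of $F$, which involves exactly the remaining variables. Thus $F$ consists of two independent halves of the same form, and it suffices to study $E$. Dislocation numbers will refer to one half.

We use the site spacing $\sqrt2a$ as the unit of length. The sites form a translate of $\mathbb Z^2$, and the domain is $|x|<R$. Define

$$\Lambda=\ln R,\quad H=4\pi\epsilon R,\quad M_{s,h}=\frac{K\mu_{s,h}}{K+\mu_{s,h}},\quad J=\frac{M_s}{8\pi},\quad\gamma=\frac{2M_h}{M_s+M_h}.\tag{2.4}$$

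Throughout, $R\to\infty$ with $H\le3\Lambda$. Positive constants $c$ and $C$ are independent of $R$ and of the state.

Let $\mathcal L={\rm diag}(K,\mu,\mu)$, and let $\langle\cdot,\cdot\rangle$ be the lattice scalar product. Put $Q(g)=\frac12\langle g,\mathcal Lg\rangle$ and $Q^*(\sigma)=\frac12\langle\sigma,\mathcal L^{-1}\sigma\rangle$. A stress function $\phi$ on the sites generates the stress

$$\mathcal A\phi=\big((D_1^2+D_2^2)\phi,\;-(D_1^2-D_2^2)\phi,\;-2D_1D_2\phi\big).\tag{2.5}$$

Every strain (2.2) satisfies $\mathcal A^*s=0$. We also write $\mathcal A$ for the continuum operator, and $\mathcal A'\phi$ for the last two components.

The coherent solution of continuum linear elasticity [19] is

$$v_0=\frac{JH}{\mu_s}V,\qquad\nabla\phi_0=-JHV,\qquad V(x)=\begin{cases}x/R,&|x|<R,\\Rx/|x|^2,&|x|\ge R.\end{cases}\tag{2.6}$$

Its energy is $E_0=\pi M_s\epsilon^2R^2/2=O(\Lambda^2)$. Sample these fields on the lattice and let $g_0=s[v_0]-(\epsilon\chi,0,0)$. The discretization errors are $O(\epsilon)$ in $O(R)$ interface cells and $O(\epsilon R^2/|x|^3)$ outside. Therefore

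$$\|\mathcal Lg_0-\mathcal A\phi_0\|=O(\Lambda R^{-1/2}),\qquad Q(g_0),\;Q^*(\mathcal A\phi_0)=E_0+o(1).\tag{2.7}$$

Since $W(e)\le e^2/2$, it follows that $\inf E\le E_0+o(1)$.

## III. Defect Equations

Let $p_2$ and $p_3$ be the integers nearest to $s_2$ and $s_3$. The elastic strain is $g=s-(\epsilon\chi,p_2,p_3)$, and the defect charge is

$$q=\mathcal A^*(g-g_0)=(D_1^2-D_2^2)p_2+2D_1D_2p_3.\tag{3.1}$$

It is integer-valued and finitely supported. A state is *coherent* if $q=0$. Summation by parts gives

$$\sum q=0,\qquad\sum q\,x=0,\qquad\sum q\,|x|^2=0.\tag{3.2}$$

The last relation is the glide constraint. It holds because the plastic strain has no dilational part. Pairing (3.1) with the indicator function of a diagonal gives a further rule:

$$\text{the sum of }q\text{ along each line }x_1\pm x_2={\rm const.}\text{ is even.}\tag{3.3}$$

Conversely, every finitely supported integer $q$ obeying (3.2) and (3.3) has the form (3.1) (see the appendix).

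For lower bounds we need only consider states with $E\le E_0+\Lambda$. Since $W(g)\ge2g^2/\pi^2$ for $|g|\le1/2$, these satisfy

$$\sum|q|\le\sum q^2\le C\|g-g_0\|^2\le C\Lambda^2.\tag{3.4}$$

Join two points of the support of $q$ if their distance is at most $e^t$. The connected sets are the *clusters of level $t$*. Their diameters add up to at most $C\Lambda^2e^t$.

Take a function equal to 1 on one cluster and 0 beyond distance $e^t$ from it, with second derivatives $O(e^{-2t})$. Its stress has norm $O(\Lambda e^{-t})$. By (3.1) and (3.4), the total charge of the cluster is $O(\Lambda^2e^{-t})$. This integer vanishes for $t\ge t_1\equiv3\ln\Lambda$.

At such levels, cluster $i$ has a well-defined dipole moment $d_i=\sum q\,x\in\mathbb Z^2$. We take any one of its points as its position $x_i$. It is an edge dislocation with Burgers vector perpendicular to $d_i$ and of length $|d_i|a/\sqrt2$. We write $d_i$ as a sum of $|d_i|_1$ axial unit vectors $n$, where $|\cdot|_1$ is the $\ell^1$ norm, and count each as one *dislocation*. An end of the usual slip, with Burgers vector of length $a$, thus counts as two. The number of dislocations at resolution $e^t$ is

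$$m(t)=\sum_i|d_i|_1.\tag{3.5}$$

It is nonincreasing in $t$, and $m(t_1)\le C\Lambda^7$.

Expand a function $\phi$ about the clusters of level $t_1$, and then move their dipoles to the positions of level $t$. The two errors are at most $C\Lambda^{12}$ and $Cm(t_1)\Lambda^2e^t$ times $\sup|\nabla^2\phi|$. Hence

$$\langle q,\phi\rangle=\sum_id_i\cdot\nabla\phi(x_i)+O\big(\Lambda^9e^t\sup|\nabla^2\phi|\big).\tag{3.6}$$

The supremum is over the convex hulls of the clusters. The same bound holds for the sum of the absolute errors of the separate clusters, and also for Hilbert-space-valued $\phi$.

## IV. Analytical Results

Define

$$h_c=\Big(\frac\gamma2\Lambda\ln\Lambda\Big)^{1/2},\qquad N_c=\Big(\frac{32\Lambda}{\gamma\ln\Lambda}\Big)^{1/2}.\tag{4.1}$$

We shall prove the following for fixed $\lambda>0$ and $R\to\infty$.

**(i)** If $\lambda<1$ and $H\le\Lambda+\lambda h_c$, then $\inf E=E_0+o(1)$, and every incoherent state has $E\ge\inf E+c$.

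**(ii)** If $\lambda>1$ and $H=\Lambda+\lambda h_c$, then coherent states have $E\ge E_0-o(1)$, whereas

$$\inf E=E_0-2J\Lambda\,(\lambda^2-1+o(1)).\tag{4.2}$$

**(iii)** In case (ii), take any states with $E\le\inf E+o(\Lambda)$. Count their dislocations at resolution $R^\delta$, for any fixed $0<\delta<1/2$.

- Their number is $(\lambda+o(1))N_c$.
- Exactly two lie at distances of at least $cN_cR$ from the center. Each of the others lies within $o(R)$ of the interface point $Rn$, where $n$ is its dipole.
- If $\mu_h>\mu_s$, all lie in the soft phase, farther than $R^{1-\delta}$ from the domain.

### A. Method

For $|g|\le1/2$ and all real $\sigma$,

$$W(g)\ge\sigma g-\sigma^2/2-C\sigma^4.$$

Indeed, $W(g)\ge\sigma g$ when $|g|\ge\pi^2|\sigma|/2$. Otherwise the bound follows from $W(g)\ge g^2/2-\pi^2g^4/6$.

We apply this in every cell, with the stress $\mathcal A(\phi_0+\phi)$. Summation by parts is allowed because $\phi_0$ grows only logarithmically. For finitely supported $\phi$ with $\|\mathcal A\phi\|\le\Lambda^2$, (2.7) and (3.1) give

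$$E-E_0\ge\langle q,\phi_0\rangle+\langle q,\phi\rangle-Q^*(\mathcal A\phi)-C\sum|\mathcal A\phi|^4-o(1).\tag{4.3}$$

Taking $\phi=0$ shows that coherent states have $E\ge E_0-o(1)$.

Our main test functions will be smooth and compactly supported, with

$$\|\nabla^2\phi\|_2=o(\Lambda^2),\qquad\sup|\nabla^2\phi|+\|\nabla^3\phi\|_2+\|\nabla^4\phi\|_2=O(\Lambda^{-22}).\tag{4.4}$$

For these the quartic term is $o(1)$, and $Q^*$ may be replaced by its continuum integral with error $o(1)$. To see this, note that second differences are averages of second derivatives. Their oscillation on each cell is controlled by the Sobolev inequality, and the cells cut by the interface are controlled by the trace inequality.

Set $w=20\ln\Lambda$, $T=\Lambda-2w$, and $N=m(T)$. Label the dislocations of level $T$ by $(n_k,x_k)$, $k=1,\dots,N$. From (3.6) and (3.2),

$$\langle q,\phi_0\rangle=-JH(N-\Theta)+o(1),\qquad\Theta=\sum_k\big[1-n_k\cdot V(x_k)\big],\tag{4.5}$$

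$$\sum_kn_k\cdot x_k=o(R).\tag{4.6}$$

Since $|V|\le1$, each term of $\Theta$ obeys

$$1-n\cdot V(x)\ge\tfrac12|V(x)-n|^2\ge c\min\big(1,|x-Rn|^2/R^2\big).\tag{4.7}$$

If $N=0$ but $q\ne0$, choose $\phi$ supported on one charged site, with a small fixed value of the sign of $q$. Then (4.3) gives $E\ge E_0+c$. From now on $N\ge1$.

### B. Self-energy of an arbitrary arrangement

We need the self-energy with an error much smaller than $h_c$ per dislocation, however the defects screen one another.

Let $f$ be smooth, radial, and supported in the unit disk, with $\int|\nabla f|^2=2$. Put $f_t(x)=f(e^{-t}x)$ and

$$P_t=f_t*q,\qquad B=\int_{t_1+w}^{T+w}\|P_t\|_2^2\,dt,\qquad G=\int_{t_1+w}^{T+w}f_t*f_t\,dt,\qquad\phi_f=2J\,G*q.\tag{4.8}$$

The normalization gives $\int_{-\infty}^\infty|\hat f_t(\kappa)|^2dt=4\pi/|\kappa|^4$, so $0\le\hat G\le4\pi/|\kappa|^4$. By Parseval's identity,

$$\langle q,\phi_f\rangle=2JB,\qquad\int|\mathcal A'\phi_f|^2=\int(\Delta\phi_f)^2\le16\pi J^2B.$$

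The continuum value of $Q^*(\mathcal A\phi_f)$ is therefore at most $J(B-Z)$, where

$$Z=\frac1{2J}\Big(\frac1{\mu_s}-\frac1{\mu_h}\Big)\int_{|x|<R}|\mathcal A'\phi_f|^2\ge0.\tag{4.9}$$

The smallest scale in (4.8) is $\Lambda^{23}$. Applying the Young and Schwarz inequalities to $\phi_f=2J\int f_t*P_t\,dt$ bounds the second expression in (4.4) by $C\Lambda^{-23}\sqrt B$. Also $2JB=\langle g-g_0,\mathcal A\phi_f\rangle\le C\Lambda\sqrt B$. Thus $B\le C\Lambda^2$, and (4.4) holds.

To bound $B$ from below, fix $t$ and call the clusters of level $t+1$ *groups*. Their contributions to $P_t$ have disjoint supports. Each group is a union of clusters of level $t-w$. Let $d$ be the largest of their dipoles in the $\ell^1$ norm, and let $I$ be the sum of the $\ell^1$ norms of the others.

A point dipole $d$ contributes a function of norm $|d|$ to $P_t$. By (3.6), the contribution of the group has norm at least $|d|-I$, up to errors whose sum over all groups is $O(\Lambda^{-11})$. For $d\in\mathbb Z^2$ and real $I\ge0$,

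$$(|d|-I)_+^2\ge|d|_1-4I.$$

For $|d|\le2$ this follows from $|d|^2\ge|d|_1$, and for $|d|>2$ from $y_+^2\ge4y-4$. Summing over the groups gives

$$\|P_t\|_2^2\ge m(t-w)-5\sum I-C\Lambda^{-11}.\tag{4.10}$$

The loss $\sum I$ is controlled by an entropy of the clusters of level $t$,

$$S(t)=\sum_i|d_i|_1\log_2\big(\Lambda^8/|d_i|_1\big),\qquad0\le S(t)\le w\,m(t).$$

The summand increases with $|d_i|_1$ in the relevant range. Hence, when clusters with norms $y_j$ merge, $S$ falls by at least $\sum_jy_j\log_2(\sum_ly_l/y_j)$. Every $y_j$ except the largest is at most half the total, so this is at least $I$. Thus $S$ is nonincreasing and

$$\sum I\le S(t-w)-S(t+1).$$

Integrating (4.10) from $t_0+w$ to $T+w$, for any $t_1\le t_0\le T$, now gives

$$B\ge\int_{t_0}^Tm\,dt-6w^2m(t_0)-o(1).$$

The integer $m$ can be halved only $O(\ln\Lambda)$ times before it vanishes. So there is a level $t_0=t_1+12w^2j$, with $j=O(\ln\Lambda)$, at which $m(t_0)\le2m(t_0+12w^2)$. The integral over $[t_0,t_0+12w^2]$ then outweighs the negative term. We obtain

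$$B\ge N(T-\tau)+Y-o(1),\qquad Y=\int_\tau^T(m-N)\,dt\ge0,\qquad\tau=C\ln^3\Lambda.\tag{4.11}$$

In particular $N\le C\Lambda$. With $h=H-T+\tau=H-\Lambda+O(\ln^3\Lambda)$, (4.3) becomes

$$(E-E_0)/J\ge-Nh+H\Theta+Y+Z-o(1).\tag{4.12}$$

### C. Expulsion into the matrix

The vector $V(x)$ equals $x/R$ times a factor in $(0,1]$. By (4.6), some dislocation has $n_k\cdot x_k\le o(R)$. Hence

$$\Theta\ge1-o(1).\tag{4.13}$$

Suppose next that $N\to\infty$ and $\Theta\le3$. Then at most six dislocations have $n_k\cdot x_k<R/2$. By (4.6), one of them has $|x_k|\ge cNR$.

If its cluster has $|d|_1\ge2$, there are two distant dislocations. Otherwise $|d|_1=1$. Choose a diagonal coordinate, the sum or difference of the two Cartesian ones, whose modulus at this cluster is at least $cNR$. Project the convex hulls of all clusters onto this coordinate, and take the connected component containing our cluster. It defines a strip of width at most $C\Lambda^2e^T=o(R)$, which contains only whole clusters.

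By (3.3), the first moment of $q$ across this strip is even. Hence $\sum|d_i|_1$ over the strip is even, and the strip contains a second dislocation.

In both cases two dislocations lie at distances of at least $cNR$, where $V=O(1/N)$. Thus

$$\Theta\ge2-o(1)\qquad\text{whenever }N\to\infty.\tag{4.14}$$

### D. Repulsion at the interface

Assume $H\le\Lambda+\lambda h_c$. If $h<-1$, (4.12) gives $E\ge E_0+c$, so we may suppose $H=(1+o(1))\Lambda$. If $N\le\sqrt\Lambda/\ln\Lambda$, then $Nh\le o(\Lambda)$, and (4.13) gives $E\ge E_0+c\Lambda$.

For larger $N$, (4.12) and $E\le E_0+\Lambda$ imply $\Theta/N\le C\Lambda^{-1/2}\ln\Lambda$. By (4.7), all but a fraction $O(1/\ln\Lambda)$ of the dislocations lie within $\rho=R\Lambda^{-1/4}\ln\Lambda$ of their points $Rn$. This crowding costs energy.

Let $\zeta(r)$ be a smooth cutoff, equal to 1 on $[2\rho,R/4]$ and 0 outside $[\rho,R/2]$, with $0\le\zeta\le1$ and $\zeta^{(j)}=O(r^{-j})$. Put $z(r)=\int_r^\infty\zeta(r')\,dr'/r'$, so that $z(0)=(\frac14+o(1))\ln\Lambda$. Summing over the four axial unit vectors, define

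$$\phi_c(x)=\frac{\gamma JN}2\sum_nn\cdot(x-Rn)\,z(|x-Rn|).\tag{4.15}$$

Its gradient is $\gamma JNz(0)n/2$ within distance $\rho$ of $Rn$, and is $O(Nz(0))$ everywhere. By (3.6),

$$\langle q,\phi_c\rangle=(\tfrac12+o(1))\gamma JN^2z(0).$$

Where $\zeta=1$, each term of (4.15) equals $\theta_n(y)=-(n\cdot y)\ln|y|$ up to an affine function, with $y=x-Rn$. In polar coordinates $(r,\vartheta)$ measured from $n$,

$$\Delta\theta_n=-2\cos\vartheta/r,\qquad|\mathcal A'\theta_n|=2|\sin\vartheta|/r.\tag{4.16}$$

The hard phase occupies $\cos\vartheta<0$, apart from an angle $O(r/R)$. So $\theta_n$ contributes to $Q^*$, per unit of $\ln r$,

$$\frac{2\pi}K+\frac\pi{\mu_s}+\frac\pi{\mu_h}+O(r/R)=\frac1{4\gamma J}+O(r/R).\tag{4.17}$$

Here $\gamma J$ is the known energy factor of an interface dislocation [20]. The four annuli together give $Q^*(\mathcal A\phi_c)=\gamma JN^2z(0)/4+O(N^2)$.

We now use $\phi=\phi_f+\phi_c$ in (4.3). It satisfies (4.4). The support of $\phi_f$ has area $O(R^2\Lambda^{-38})$, while $|\nabla^2\phi_c|\le C\Lambda^2/R$, so the cross term in $Q^*$ is $o(1)$. The right side of (4.12) therefore gains $(\gamma/16+o(1))N^2\ln\Lambda$.

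Write $N=\nu N_c$. Since $N_ch_c=4\Lambda$ and $\gamma N_c^2\ln\Lambda/16=2\Lambda$, we find

$$\frac{E-E_0}J\ge2\Lambda\big[(\nu-\lambda)^2+1-\lambda^2\big]+H(\Theta-2)+Y+Z-o\big((1+\nu^2)\Lambda\big).\tag{4.18}$$

Together with (4.14), this proves (i) and the lower bound in (4.2).

### E. A state attaining the bound

Let $H=\Lambda+\lambda h_c$, and choose an integer $\ell$ with $N\equiv4\ell+4=\lambda N_c+O(1)$. In this subsection $\rho=R\Lambda^{-1/4}$, and coordinates are measured from a site nearest the center.

For $j=1,\dots,\ell+1$, take a site nearest to $(R+R/\Lambda,\;j\rho/(2\ell+2))$, all with the same first coordinate $X$. Let $b_j$ have charge $-1$ at this site and $+1$ at its right neighbor. Let $\Pi_\pm$ be the reflections $(x_1,x_2)\mapsto\pm(x_2,x_1)$, and let $\mathcal T$ be the translation by $\ell(2X+1)(1,1)$. Set

$$q=(1+\Pi_+)(1+\Pi_-)\sum_{j\le\ell}b_j+(1-\mathcal T)(1+\Pi_+)b_{\ell+1}.\tag{4.19}$$

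Both terms have zero charge and zero dipole moment. Their second moments are $\pm4\ell(2X+1)$, so (3.2) holds. The lines $x_1+x_2={\rm const.}$ are preserved by $\Pi_+$, and the other diagonals by $\Pi_-$ and $\mathcal T$, so (3.3) holds too.

There are $N-2$ dislocations near the interface, with $n\cdot V=1-O(\Lambda^{-1/2})$. The other two lie at a distance of order $NR$. Hence

$$\langle q,\phi_0\rangle=-JH(N-2)+o(\Lambda).\tag{4.20}$$

By the appendix, any square-summable $g'$ with $\mathcal A^*g'=q$ yields an admissible displacement with $E\le Q(g_0+g')$. We shall have $\|g'\|\le\Lambda$, so (2.7) gives

$$E\le E_0+\langle q,\phi_0\rangle+Q(g')+o(1).\tag{4.21}$$

A dislocation in the soft continuum has strain $\Gamma_n=2J\mathcal L_s^{-1}\mathcal A\theta_n$, where $\mathcal L_s$ contains the soft moduli. Its energy is $J$ per unit of $\ln r$. On a flat interface the strain is $\tilde\Gamma_n=2\gamma J\mathcal L^{-1}\mathcal A\theta_n$, with energy $\gamma J$ per unit of $\ln r$.

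For $g'$ we take the field of $q$ in the homogeneous soft lattice, plus a compatible strain near each $Rn$. The latter equals $\ell(\tilde\Gamma_n-\Gamma_n)$ for $2\rho<r<R/4$, is $O(N/r)$, and vanishes outside $\rho<r<R/2$. The appendix constructs these fields and shows that $Q(g')$ equals the continuum energy with unit core cutoff, up to $O(N)$. We divide the plane into four parts.

1. The disks of radius $R/(2\Lambda)$ about the dislocations are disjoint and lie in the matrix. In each, the other fields are $O(N\ln N/\rho)=o(\Lambda/R)$. Each disk contributes $J\Lambda+O(\ln\Lambda)$.

2. In the rest of the disks of radius $2\rho$ about the points $Rn$, a pair of dislocations in the same disk contributes $O(\ln[C\rho/(|x_k-x_l|+R/\Lambda)])$. The remaining fields are $O(N/\rho)$. Because the spacing is uniform, the total is $O(N^2+N\ln\Lambda)$.

3. In each annulus $2\rho<r<R/4$, the field is $\ell\tilde\Gamma_n+O(1/r+N\rho/r^2+N/R)$. Each annulus contributes $\gamma J\ell^2\ln(R/\rho)+O(N^2+N\ln\Lambda)$.

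4. Elsewhere, the first term of (4.19) and the compatible strains give a field $O(NR/(R+|x|)^2)$, with energy $O(N^2)$. The second term has zero total dipole moment and gives $O(\ln\Lambda)$.

Since $N^2=o(\Lambda)$, these add up to

$$Q(g')=JN\Lambda+\frac{\gamma J}{16}N^2\ln\Lambda+o(\Lambda).\tag{4.22}$$

Equations (4.20)–(4.22) give the upper bound in (4.2), which completes the proof of (ii).

### F. Trapping on the soft side

For the states in (iii), comparison of (4.18) with (4.2) gives

$$\nu\to\lambda,\qquad\Theta\to2,\qquad Y=o(\Lambda),\qquad Z=o(\Lambda).\tag{4.23}$$

The two distant dislocations of Section IV C account for all of $\Theta$ up to $o(1)$. By (4.7), each of the others lies within $o(R)$ of its point $Rn$.

Moreover, $Y\ge(\delta\Lambda-\tau)(m(\delta\Lambda)-N)$, so $m(\delta\Lambda)=N$. No dipoles cancel between the levels $\delta\Lambda$ and $T$. This proves the first two assertions of (iii).

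Now let $\mu_h>\mu_s$. Suppose that a dislocation of level $\delta\Lambda$, at $x_*$, lies in the domain or within $R^{1-\delta}$ of it. Consider those $t\in[(1-\delta)\Lambda+w,T]$ for which no dislocation is at a distance between $e^{t-w}$ and $e^{t+w}$ from $x_*$. The excluded values have measure at most $2wN=o(\Lambda)$.

For such $t$, the dislocations within $e^{t-w}$ of $x_*$ belong to one cluster of level $T$. They cannot cancel, so their total dipole $d$ is nonzero.

From (4.8), $|\nabla^jG(y)|\le C|y|^{2-j}$ for $j=3,4$. Comparison with the integral over all $t$ gives

$$\nabla^3G(y)=\tfrac12\nabla^3\big(|y|^2\ln|y|\big)+O(e^{-T-w})\qquad(|y|>2\Lambda^{23}).$$

Take $x$ in the annulus $e^t<|x-x_*|<2e^t$, farther than $e^t/\Lambda^2$ from every charge. By (3.4), this omits only a fraction $O(\Lambda^{-2})$ of the annulus. Apply (3.6) at level $\delta\Lambda$ to $\nabla^2G(x-\cdot)$. The error is $O(\Lambda^{13}R^\delta e^{-2t})=o(e^{-t})$. Dropping the remote dislocations and moving the near ones to $x_*$ costs $O(Ne^{-t-w})$. Thus

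$$\mathcal A'\phi_f(x)=2J\,\mathcal A'\theta_d(x-x_*)+o(e^{-t}).$$

A right-angled sector of the annulus lies in the hard domain. By (4.16), it contributes at least a fixed positive amount to $Z$. Each point lies in these annuli for a range of $t$ of length at most $\ln2$. Integration over $t$ therefore gives $Z\ge c\,\delta\Lambda$, contradicting (4.23). This completes the proof of (iii).

## V. Summary and Concluding Remarks

We have located the onset of incoherency for a hard circular domain in the periodic-strain model. We add some remarks.

(i) At fixed small misfit, let $R_c$ be the radius at which an incoherent state first becomes favorable. Bounded radii play no role, since any $q\ne0$ then costs a fixed energy while $E_0\to0$. With $L=\ln(1/\epsilon)$, our results give

$$R_c=\frac1{4\pi\epsilon}\Big[L+(1+o(1))\Big(\frac\gamma2L\ln L\Big)^{1/2}\Big].\tag{5.1}$$

At given $\epsilon$, the moduli first enter in the second term.

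(ii) A criterion based on one slip overestimates the threshold. If just two clusters carry dipoles $\pm d$, then (4.6) puts them on a common glide line, up to $o(R)$. On such a line $d\cdot V$ has one sign and modulus at most $|d|$. Hence $\Theta\ge N/2-o(1)$, and by (4.12) the energy cannot fall below the coherent value until $H\ge(2-o(1))\Lambda$.

(iii) The jump arises because the volume removed at the interface must be deposited elsewhere. Two distant dislocations can carry all of it, at a cost $2J\Lambda$ that is nearly independent of $N$. Sharing this cost favors large $N$, while repulsion at the interface favors small $N$. The Burgers vector $a/\sqrt2$ and the number two are particular to the energy (2.1). The mechanism needs only the glide constraint, through (4.13).

(iv) Interface trapping and the preference for the soft phase, seen dynamically in Ref. [1], hold here for every state close to the minimum energy. The partition differs, however. In the simulations half of the cores stayed at the interface, whereas at the minimum all but two do.

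Our results are static and asymptotic, and the corrections decay slowly. They give no nucleation rates and no quantitative prediction at the large misfit simulated in Ref. [1]. Cubic anisotropy, other domain shapes, moving interfaces, and applied strain remain to be treated.

## Appendix

**Realization of a charge.** Represent finitely supported integer functions by Laurent polynomials in $\xi_1,\xi_2$. With $L_i=\xi_i-2+\xi_i^{-1}$, the operators in (3.1) correspond to $A_1$ and $2A_2$, where

$$A_1=L_1-L_2=(\xi_1-\xi_2)(1-\xi_1^{-1}\xi_2^{-1}),\qquad A_2=(\xi_1-1)(\xi_2-1).\tag{A.1}$$

By (3.3), $q$ vanishes modulo 2 on $\xi_1=\xi_2$ and on $\xi_1=1/\xi_2$. The two factors of $A_1$ are distinct primes modulo 2. Hence $q=A_1p'+2q'$ with integer $p'$ and $q'$, and $q'$ again obeys (3.2).

Modulo $A_2$, we have $q'\equiv q'(\xi_1,1)+q'(1,\xi_2)$. As the charge and dipole moment vanish, this equals $a_1(\xi_1)L_1+a_2(\xi_2)L_2$ with integer Laurent polynomials $a_i$. Each $(\xi_i-1)L_i$ lies in the ideal $(A_1,A_2)$. So $q'\equiv[a_1(1)+a_2(1)]L_1$ modulo this ideal. The bracket is half the second moment of $q'$, and is zero. Thus $q=A_1p_2+2A_2p_3$, as required.

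Given $\mathcal A^*g'=q$, the field $s=g_0+g'+(\epsilon\chi,p_2,p_3)$ satisfies $\mathcal A^*s=0$. This is the integrability condition for

$$D_1\omega=D_1s_3-D_2(s_1+s_2),\qquad D_2\omega=D_1(s_1-s_2)-D_2s_3.$$

A second summation gives $v$ with strain $s$ and rotation $D_1v_2-D_2v_1=\omega$. Since $W(e)\le(e-p)^2/2$ for every integer $p$, its energy is at most $Q(g_0+g')$.

**Lattice field.** We have $\mathcal A^*\mathcal L_s^{-1}\mathcal A=(D_1^2+D_2^2)^2/M_s$. The homogeneous solution is therefore

$$g_{\rm hom}=M_s\mathcal L_s^{-1}\mathcal A\,(D_1^2+D_2^2)^{-2}q,\tag{A.2}$$

which is square-summable by (3.2). For one unit dipole, its Fourier transform is smooth away from $\kappa=0$. Near zero it differs from that of $\Gamma_n$ by a remainder whose $j$th derivatives are $O(|\kappa|^{-j})$. Splitting into dyadic shells and integrating by parts gives the field $\Gamma_n(y)+O(|y|^{-2})$.

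The dislocations in (4.19) are separated by more than $R/\Lambda$. These remainders, and the replacement of sums by integrals, thus change the energy by $O(1)$ per dislocation.

**Interface correction.** For a smooth compactly supported $\phi$,

$$\mathcal A'\theta_n\cdot\mathcal A'\phi=\frac{4\sin\vartheta}r\,\partial_r\Big(\frac{\partial_\vartheta\phi}r\Big).\tag{A.3}$$

Its integral over either half-plane $\pm n\cdot y>0$ is $2\pi\,n\cdot\nabla\phi(0)$. Also $\int\Delta\theta_n\Delta\phi=4\pi\,n\cdot\nabla\phi(0)$. With (4.17), it follows that

$$\int\tilde\Gamma_n\cdot\mathcal A\phi=\int\Gamma_n\cdot\mathcal A\phi=n\cdot\nabla\phi(0).$$

Hence $\tilde\Gamma_n-\Gamma_n$ is the strain of a displacement $U$. It is homogeneous of degree $-1$, so $y\cdot\nabla U$ has zero strain and is a rigid motion. After removing a rotation, $U=\beta\ln r+U_1(\vartheta)$, with $\beta$ constant and $U_1$ Lipschitz and piecewise smooth.

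The strain of $\ell[-\beta z(r)+\zeta(r)U_1(\vartheta)]$ has the properties used in Section IV E. Sampling this displacement on the lattice keeps the strain exactly compatible. The $O(R)$ cells along its kinks and along the interface carry fields $O(N\Lambda/R)$, and contribute $o(1)$ to the energy.
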